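# A direct proof of the stationary large deviation principle for nongradient weakly asymmetric lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kawasaki dynamics of a strongly mixing lattice gas on the discrete torus of side $N$, driven by a field $E/N$. Bertini, Faggionato and Gabrielli proved that, for constant $E$ and more generally under an orthogonality condition, the stationary large deviations of the empirical density are governed by the equilibrium free energy. We give a shorter proof, which needs neither the hydrodynamic limit nor large deviations on path space. Both bounds follow from one identity, obtained by testing the invariance equation with a power of the density of the invariant measure. We also recover the identification of the rate function with the quasi-potential. The smoothness of the transport coefficients, assumed in the original proof, is replaced by the continuity of the mobility.

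## 1. Introduction

Driven lattice gases are basic examples of systems whose steady state carries a current. Particles jump between neighboring sites of a periodic box, with rates that are reversible for a Gibbs measure, and an external field biases the jumps. If the field is constant and the rates satisfy the gradient condition, the Gibbs measure remains invariant [14]. For generic rates no formula for the invariant measure $\nu$ is known.

When the field is of order $1/N$, the macroscopic fluctuations under $\nu$ can nevertheless be computed. The main result of Bertini, Faggionato and Gabrielli [5, Theorems 3.5 and 3.7] is that the empirical density satisfies a large deviation principle whose rate function, the quasi-potential, is an equilibrium free energy. For a constant field it does not depend on the field.

The proof in [5] takes the dynamical route of [4]. It builds fourteen super-exponential estimates on the work of Varadhan and Yau [20]. From these it derives the hydrodynamic limit for a family of perturbed processes, and then a large deviation principle on path space. The invariant measure is reached through the Freidlin–Wentzell argument of [6, 9]. We know of no other proof. The more recent treatments of nongradient systems in [3, 10] concern product measures and do not address steady states.

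Here we work directly with the invariance equation. Let $m$ be a local Gibbs weight with a first order correction and let $h=\nu/m$. The equation $\nu(Lh^{q-1})=0$ bounds the Dirichlet form of the probability measure proportional to $h^qm$ by the work of the field. We use this in two ways.

- For large $q$, the orthogonality condition makes the work negligible. This bounds $\nu$ by the Gibbs weight, configuration by configuration, up to a factor $e^{o(N^d)}$. The upper bound follows.
- For small $q$, we move the profile of $m$ along a smooth path and differentiate $\log m(h^q)$. Completing a square produces the action of the path. The lower bound follows.

The work is computed by a weak compactness argument. The correlations of the Gibbs measure are handled by marking sites at random, in such a way that the occupation numbers at the marked sites are independent. This produces exact microscopic gradients in any lattice gas, and these take the place of the gradient replacement estimates.

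From nongradient theory we import the structure theorem for closed forms [20], together with the positivity and continuity of the mobility. These are statements about equilibrium, and [5] relies on them as well. Apart from them we use only classical facts on Gibbs measures and parabolic equations. The hydrodynamic limit and the dynamical large deviation principle of [5] are bypassed, not reproved.

Several ingredients have earlier sources. Testing an equation with powers of its solution is Moser's device; see [7] and its references for related bounds on invariant measures of diffusions. The corrected weights come from Funaki, Uchiyama and Yau [11], and our lower bound is a static relative of Yau's relative entropy method [21]. Deducing local equilibrium and two blocks estimates from a bound on the Dirichlet form goes back to [13], and our entropy estimate is close to Kosygina's [15]. That limits of gradients are closed forms is Varadhan's observation. The marks are a form of Bernoulli decomposition [1], and moving particle lemmas such as Lemma 4.3 are known [17, 19]. The macroscopic cancellation behind the theorem and the time reversal argument of Section 6 are those of [5].

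## 2. The model

This section sets the notation and lists the equilibrium facts that we need.

### 2.1. The lattice and the configuration space

Let $|\cdot|$ be the sup norm, let $\Lambda_{x,\ell}=\{y:|y-x|\le\ell\}$, and let $\mathrm{Av}_x$ denote the average over $\mathbb T_N^d=(\mathbb Z/N\mathbb Z)^d$. A bond is a pair $\{x,x+e_i\}$. We put $\Omega=\{0,1\}^{\mathbb Z^d}$ and $\Omega_N=\{0,1\}^{\mathbb T_N^d}$, and write $\Omega_{N,K}$ for the configurations with $K$ particles. Functions on $\Omega$ are evaluated on $\Omega_N$ by periodic extension.

Shifts are denoted by $\tau_x$, and $\bar\eta_{x,\ell}$ is the density in $\Lambda_{x,\ell}$. The configuration $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We set $F^{x,y}(\eta)=F(\eta^{x,y})$ and $\nabla_{x,y}F=F^{x,y}-F$. For a local function $g$, the symbol $\underline g$ stands for the formal sum $\sum_x\tau_xg$. We write $m(F)$ or $m[F]$ for integrals, also when $m$ is not normalized, and $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$.

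### 2.2. Gibbs measures

Let $\Phi$ be a translation invariant interaction of range $r_0$. Put $H_\Lambda=\sum_{V\cap\Lambda\ne\emptyset}\Phi_V$ and let $H_N$ be the Hamiltonian on the torus. As in [5], we assume the uniform strong mixing condition USMT of [8]. The following facts are standard; see [12, 18] and the summary in [5, Section 2.2].

**(G1)** The free energy $f$ is continuous on $[0,1]$ and smooth on $(0,1)$, and $\chi:=1/f''\asymp\rho(1-\rho)$. There is a unique Gibbs measure $\mu_\rho$ with formal weight $\exp\{-H+f'(\rho)\sum_x\eta_x\}$, and it has density $\rho$. With $\mu_0,\mu_1$ the Dirac masses at the constant configurations, $\rho\mapsto\mu_\rho$ is weakly continuous on $[0,1]$. Correlations decay exponentially, uniformly in $\rho$.

**(G2)** The canonical partition function of a cube $\Lambda$ with $k$ particles is $\exp\{-|\Lambda|f(k/|\Lambda|)+o(|\Lambda|)\}$, uniformly in $k$ and in the boundary condition. If $p$ is the Legendre transform of $f$ and $\lambda$ is continuous on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, then
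$$
\lim_{N\to\infty}N^{-d}\log\sum_{\eta\in\Omega_N}e^{-H_N(\eta)+\sum_x\lambda(x/N)\eta_x}=\int p(\lambda(r))\,dr.\tag{2.1}
$$

**(G3)** A translation invariant probability $\mu$ on $\Omega$ such that $\mu(F)=\mu(F^be^{-\nabla_bH})$ for all bonds $b$ and all local $F$ is a mixture of the measures $\mu_\rho$.

### 2.3. Kawasaki dynamics

The symmetric rates $c_b$ are local, translation covariant and strictly positive, and they satisfy $c_b(\eta^b)=c_b(\eta)e^{\nabla_bH}$. Given $E\in C^1(\mathbb T^d;\mathbb R^d)$, let $E_N(x,y)$ be the line integral of $E$ from $x/N$ to $y/N$. The generator is
$$
L F=N^2\sum_{\{x,y\}}c_{x,y}\,e^{E_N(x,y)(\eta_x-\eta_y)/2}\,\nabla_{x,y}F ,
$$
where the sum is over the bonds of $\mathbb T_N^d$. We fix a sequence $K_N$ with $K_N/N^d\to\bar\rho\in[0,1]$. By irreducibility, $L$ has a unique invariant probability $\nu_N$ on $\Omega_{N,K_N}$, and $\nu_N$ is strictly positive.

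## 3. Main results

### 3.1. Transport coefficients and driving fields

The mobility is the symmetric matrix defined by
$$
v\cdot\sigma(\rho)v=\inf_{g\text{ local}}\frac12\sum_{i=1}^d\mu_\rho\Big[c_{0,e_i}\big(v_i(\eta_0-\eta_{e_i})+\nabla_{0,e_i}\underline g\big)^2\Big].\tag{3.1}
$$
By [19], the diffusion matrix $D=\sigma/\chi$ is bounded and uniformly elliptic. In [5] both $\sigma$ and $D$ are assumed to be $C^1$ on $[0,1]$. We only use that $\sigma$ is continuous on $[0,1]$. As recorded in [5, Section 3.1], this follows from [20] without further assumptions.

**Definition 3.1.** The field $E$ is *admissible* if $E=-\nabla U+\tilde E$, with $U\in C^2(\mathbb T^d)$, and for every constant $\rho\in[0,1]$
$$
\nabla\cdot[\sigma(\rho)\tilde E]=0,\qquad \nabla U\cdot\sigma(\rho)\tilde E=0\qquad\text{on }\mathbb T^d.\tag{3.2}
$$

This covers the three cases of [5]:

1. $E$ is conservative.
2. $E$ is constant.
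3. $\sigma$ is scalar, $\nabla\cdot\tilde E=0$ and $\nabla U\cdot\tilde E=0$.

### 3.2. The quasi-potential

Let $M=L^\infty(\mathbb T^d;[0,1])$, which is compact in the weak\* topology, and let $M(\bar\rho)$ be the set of profiles of mass $\bar\rho$. The inner product of $L^2(\mathbb T^d)$ is $\langle\cdot,\cdot\rangle$. For $\bar\rho\in(0,1)$, let $\gamma\in M(\bar\rho)$ be the profile for which $f'(\gamma)+U$ is constant. Define
$$
\mathcal F(\varrho)=\int\big[f(\varrho)-f(\gamma)-f'(\gamma)(\varrho-\gamma)\big]\,dr\qquad\text{for }\varrho\in M(\bar\rho),\tag{3.3}
$$
and $\mathcal F=+\infty$ elsewhere. For $\bar\rho\in\{0,1\}$ we take $\gamma=\bar\rho$ and $\mathcal F(\gamma)=0$.

Let $\pi$ be a continuous path in $M$ whose gradient is square integrable on bounded time intervals. A *control* for $\pi$ is a vector field $F$ such that
$$
\partial_t\pi+\nabla\cdot\big[\sigma(\pi)(E+2F)-D(\pi)\nabla\pi\big]=0\ \text{ weakly},\qquad \|F\|_\pi^2:=\int dt\,\langle F,\sigma(\pi)F\rangle<\infty.\tag{3.4}
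$$
The action $I(\pi)$ is the minimum of $\|F\|_\pi^2$ over the controls, and it is $+\infty$ for paths that have none. By the Riesz representation theorem, this is the dynamical rate function of [5]. The quasi-potential $V(\varrho)$ is the infimum of $I$ over the paths from $\gamma$ to $\varrho$ on bounded time intervals. Its variant $\hat V(\varrho)$ is the infimum over the paths on $(-\infty,0]$ with $\pi_0=\varrho$ and $\pi_t\to\gamma$ as $t\to-\infty$.

### 3.3. Stationary large deviation principle

The empirical density $\pi^N(\eta)\in M$ is the function equal to $\eta_x$ on $x/N+[0,1/N)^d$.

**Theorem 3.2.** *Let $E$ be admissible and $K_N/N^d\to\bar\rho\in[0,1]$.*

*(a) For each closed set $\mathcal C\subset M$ and each open set $\mathcal O\subset M$,*
$$
\limsup_{N\to\infty}N^{-d}\log\nu_N(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}\mathcal F,\qquad
\liminf_{N\to\infty}N^{-d}\log\nu_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal F .
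$$

*(b) We have $V=\hat V=\mathcal F$. For $\varrho\in M(\bar\rho)$, the minimizers for $\hat V(\varrho)$ are the time reversals of the weak solutions to*
$$
\partial_tv+\nabla\cdot\big[\sigma(v)(-\nabla U-\tilde E)-D(v)\nabla v\big]=0,\qquad v_0=\varrho.\tag{3.5}
$$
*If $\sigma$ and $D$ are Lipschitz, as in [5], there is exactly one minimizer.*

If $\bar\rho\in\{0,1\}$, then $M(\bar\rho)=\{\gamma\}$ and $\pi^N\to\gamma$ uniformly on $\Omega_{N,K_N}$. Since paths of finite action conserve mass, the theorem is immediate. From now on $\bar\rho\in(0,1)$.

## 4. Nongradient tools

The aim of this section is to describe the limit of a sequence of measures with bounded Dirichlet form. The invariant measure plays no role here.

### 4.1. Closed forms

A *form* is an element $\xi=(\xi_1,\dots,\xi_d)$ of $L^2(\mu_\rho)^d$. We set $\xi_{x,x+e_i}=\tau_x\xi_i$ and use the inner product $\langle\xi,\xi'\rangle_\rho=\frac12\sum_i\mu_\rho(c_{0,e_i}\xi_i\xi'_i)$. The form is *closed* if, for every finite sequence of bonds, the sum
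$$
\sum_{j=1}^n\xi_{b_j}(\eta^{b_1\cdots b_{j-1}})\tag{4.1}
$$
vanishes almost surely on the event $\{\eta^{b_1\cdots b_n}=\eta\}$. In that case we define $\xi_{x,y}$, for any two sites, as the sum (4.1) along any path from $\eta$ to $\eta^{x,y}$.

For $v\in\mathbb R^d$ and $g$ local, the formulas
$$
\omega(v)_{x,y}=v\cdot(y-x)(\eta_x-\eta_y),\qquad (dg)_{x,y}=\nabla_{x,y}\underline g
$$
define closed forms. Let $\mathcal E_\rho$ be the closure of $\{dg:g\text{ local}\}$.

**Theorem 4.1** (Varadhan and Yau [20]). *Let $\rho\in(0,1)$. For every closed form $\xi$ there is a vector $S\in\mathbb R^d$ such that $\xi-\omega(S)\in\mathcal E_\rho$.*

We call $S$ the *slope* of $\xi$. Let $\omega^*_\rho(v)$ be the component of $\omega(v)$ orthogonal to $\mathcal E_\rho$. Formula (3.1) says that $\|\omega_\rho^*(v)\|_\rho^2=v\cdot\sigma(\rho)v$. Hence a closed form of slope $S$ satisfies
$$
\langle\xi,\omega^*_\rho(v)\rangle_\rho=S\cdot\sigma(\rho)v,\qquad S\cdot\sigma(\rho)S\le\|\xi\|_\rho^2 .\tag{4.2}
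$$
For $\rho\in\{0,1\}$ all closed forms vanish, and we take $S=0$.

**Lemma 4.2.** *For each $\varepsilon\in(0,1]$ there are local functions $g_1,\dots,g_d$ such that the forms $\omega^g(v):=\omega(v)+\sum_jv_j\,dg_j$ satisfy $\|\omega^g(v)-\omega^*_\rho(v)\|_\rho\le\varepsilon|v|$ for all $v\in\mathbb R^d$ and $\rho\in[0,1]$.*

*Proof.* By Pythagoras' theorem, it suffices to find, for given $j$ and $\delta>0$, a local $g$ with $\|\omega(e_j)+dg\|^2_\rho\le\sigma_{jj}(\rho)+2\delta$ for all $\rho$. By continuity and compactness, there are a finite smooth partition of unity $\{\phi_k\}$ on $[0,1]$ and local functions $g^k$ such that $\|\omega(e_j)+dg^k\|_\rho^2\le\sigma_{jj}(\rho)+\delta$ on the support of $\phi_k$. By convexity, the form $\omega(e_j)+\sum_k\phi_k(\rho)\,dg^k$ obeys the same bound for all $\rho$.

Take $g=\sum_k\phi_k(\bar\eta_{0,\ell})g^k$. An exchange across a bond changes $O(\ell^{d-1})$ of the averages $\bar\eta_{x,\ell}$, each by $O(\ell^{-d})$. Therefore $dg=\sum_k\phi_k(\bar\eta_{0,\ell})\,dg^k+O(1/\ell)$. By (G1), $\bar\eta_{0,\ell}\to\rho$ in $L^2(\mu_\rho)$ uniformly in $\rho$, so a large $\ell$ will do. ∎

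### 4.2. Marked sites

Put
$$
R=r_0+1,\qquad \kappa_x(\eta)=\exp\{H_{\{x\}}(\eta)-\|H_{\{0\}}\|_\infty\},
$$
so that $\kappa\le\kappa_x\le1$ for a constant $\kappa>0$. Take finitely many sites at mutual distance at least $R$. Given $\eta$, mark them independently, the site $x$ with probability $\kappa_x(\eta)$. For any subset $\mathsf M$ of these sites,
$$
e^{-H(\eta)}\,\mathbb P(\text{the marked set is }\mathsf M\mid\eta)\quad\text{does not depend on }(\eta_x)_{x\in\mathsf M}.\tag{4.3}
$$
Indeed, $\kappa_x$ cancels the terms of $H$ that involve $x$, and no term involves two of the sites.

Under $\mu_\rho$, given the marks, the occupation numbers at the marked sites are therefore independent Bernoulli variables with parameter
$$
\theta=\theta(\rho)=\frac{e^{f'(\rho)}}{1+e^{f'(\rho)}} .
$$
In particular $\mu_\rho(\kappa_0\eta_0)=\theta\,\mu_\rho(\kappa_0)$. This gives $\theta\asymp\rho$ and $1-\theta\asymp1-\rho$, whence $\theta'=\theta(1-\theta)/\chi\asymp1$.

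We first use the marks to prove a moving particle lemma.

**Lemma 4.3.** *Let $m=e^{-H_N+\Gamma}$ on $\Omega_{N,K}$. Suppose that $|\nabla_b\Gamma|\le1/L_0$ for all bonds, where $1\le L_0\le N/4$. Then, for all $F$ and all $|z|\le L_0$,*
$$
\mathrm{Av}_x\,m[(\nabla_{x,x+z}F)^2]\le C|z|^2\sum_i\mathrm{Av}_x\,m[(\nabla_{x,x+e_i}F)^2],
$$
*where $C$ depends only on $d$ and $\Phi$.*

*Proof.* We begin with a crude bound. Let $y=x+ne_i$ with $n\le L_0$, and suppose that $\eta_x=1$ and $\eta_y=0$. Move the last particle of the segment $[x,y]$ to $y$, then move the previous particle to the site just vacated, and so on. This path reaches $\eta^{x,y}$ in $n$ steps. Each configuration on it differs from $\eta$ in at most four sites of the segment. So its weight is comparable to $m(\eta)$, and it arises from at most $Cn^4$ configurations $\eta$. The case $\eta_x=0$, $\eta_y=1$ is symmetric. By the Schwarz inequality,
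$$
m[(\nabla_{x,y}F)^2]\le Cn^5\sum_{b\subset[x,y]}m[(\nabla_bF)^2].\tag{4.4}
$$

Now let $y=x+nRe_i$ with $nR\le L_0$, and mark the sites $x_j=x+jRe_i$, $0\le j\le n$. For $\mathsf M$ containing $x$ and $y$, put $m_{\mathsf M}(\eta)=m(\eta)\,\mathbb P(\text{the marked set is }\mathsf M\mid\eta)$. Then $\sum_{\mathsf M}m_{\mathsf M}\ge\kappa^2m$. The transposition of $x$ and $y$ is a product of transpositions of consecutive points of $\mathsf M$, each used at most twice. By (4.3) these preserve $e^{-\Gamma}m_{\mathsf M}$, and along the product $\Gamma$ varies by at most $2$. Moreover, $x_j$ and $x_k$ are consecutive marks with probability at most $(1-\kappa)^{k-j-1}$. Hence
$$
m[(\nabla_{x,y}F)^2]\le Cn\sum_{j<k}(1-\kappa)^{k-j-1}m[(\nabla_{x_j,x_k}F)^2]\le Cn\sum_{b\subset[x,y]}m[(\nabla_bF)^2],
$$
where the last step uses (4.4). Averaging over $x$ proves the lemma for multiples of $Re_i$. A general $z$ is a sum of boundedly many such vectors and unit vectors. The exchange of $x$ and $x+z$ is then a product of boundedly many of the corresponding exchanges, each of which changes $m$ by a bounded factor. ∎

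The proof of (4.4) also applies to a closed form under $\mu_\rho$. It gives
$$
\mu_\rho(\xi_{0,ne_i}^2)\le Cn^6\|\xi\|_\rho^2.\tag{4.5}
$$

The marks next yield sums of currents that are exact gradients.

**Lemma 4.4.** *Fix $k\ge1$ and a basis vector $e$. There are a continuous function $a$ on $\Omega$ and functions $w_n$, $n\ge1$, with the following properties.*

*(i) The function $w_n$ depends on the sites within distance $r_0$ of $[0,nRe]$, and $\|w_n\|_\infty$ decays exponentially in $n$. The weight $w_ne^{-H}$ is invariant under the exchange of $0$ and $nRe$.*

*(ii) We have $\mu_\rho(a)=\theta^k$ and $a-\tau_{Re}a=\sum_nw_n\,(\eta_0-\eta_{nRe})$.*

*(iii) For every closed form $\xi$ of slope $S$,*
$$
\sum_n\mu_\rho(w_n\,\eta_0\,\xi_{0,nRe})=Rk\,\theta^k(1-\theta)\,S\cdot e .
$$

*Proof.* Mark the sites $jRe$, $j\in\mathbb Z$, and let $y_1,y_2,\dots$ be the successive marked sites with $j\ge0$. Define
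$$
a(\eta)=\mathbb E[\eta_{y_1}\cdots\eta_{y_k}\mid\eta],\qquad
w_n(\eta)=\mathbb E\big[\mathbf 1\{y_1=0,\ y_{k+1}=nRe\}\,\eta_{y_2}\cdots\eta_{y_k}\mid\eta\big].
$$
The gaps between marks have exponential tails, uniformly in $\eta$. With (4.3), this gives (i), the continuity of $a$, and $\mu_\rho(a)=\theta^k$. The products that define $a$ and $\tau_{Re}a$ coincide unless the origin is marked. In that case they differ by $(\eta_{y_1}-\eta_{y_{k+1}})\eta_{y_2}\cdots\eta_{y_k}$. This proves (ii).

By (4.5), the sum in (iii) is continuous in $\xi$. By Theorem 4.1, it suffices to consider $\xi=\omega(S)$ and $\xi=dg$. For $\omega(S)$ the sum is
$$
\theta^k(1-\theta)\,(S\cdot e)\,\mathbb E\big[\mathbf 1\{y_1=0\}\,|y_{k+1}|\big].
$$
The marks are stationary under $\mu_\rho$, so the last expectation equals $Rk$ by Kac's lemma. For $dg$, a change of variables based on (i), followed by (ii), turns the sum into the absolutely convergent series
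$$
-\sum_z\mu_\rho\big[\tau_zg\,(a-\tau_{Re}a)\big]=-\sum_z\big[\mu_\rho(a\,\tau_zg)-\mu_\rho(a\,\tau_{z-Re}g)\big].
$$
It telescopes along each line $z+R\mathbb Ze$, and it vanishes because $\mu_\rho$ is mixing. ∎

### 4.3. Measures with bounded Dirichlet form

Fix a profile $\varrho\in C^1(\mathbb T^d;(0,1))$ of mass $\bar\rho$, and put $\lambda=f'(\varrho)$ and $Y=E-\nabla\lambda$. With $\varepsilon$ and $g$ as in Lemma 4.2, define the *reference weight* $m=e^{-H_N+\Gamma}$ on $\Omega_{N,K_N}$ by
$$
\Gamma=\sum_x\Big[\lambda\big(\tfrac xN\big)\eta_x-\frac1N\sum_jY_j\big(\tfrac xN\big)\tau_xg_j\Big]-N^d\int p(\lambda)\,dr.\tag{4.6}
$$
The terms with $g$ contribute $O(N^{d-1})$ to $\Gamma$. By (2.1), the total mass of $m$ is thus at most $e^{o(N^d)}$. With the fields evaluated at $x/N$,
$$
N\nabla_{x,x+e_i}\Gamma=\tau_x\big[\omega(E)-\omega^g(Y)\big]_i+o(1).\tag{4.7}
$$
The form in brackets is closed and has slope $\nabla\lambda$. In particular, Lemma 4.3 applies with $L_0$ proportional to $N$.

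From now on, constants $C$ may depend on the model and on sup norms of the macroscopic data, but never on $N$, $\varepsilon$, $g$, or the exponent $q$ of Section 5. Errors that vanish as $N\to\infty$ may depend on all other parameters. Let
$$
\Theta(r,\rho)=\tanh\frac{f'(\rho)-\lambda(r)}2=\frac{\theta e^{-\lambda(r)}-(1-\theta)}{\theta e^{-\lambda(r)}+(1-\theta)} .
$$
We have $2\chi\,\partial_\rho\Theta=1-\Theta^2\asymp\chi$ and $\Theta(r,\varrho(r))=0$. Hence
$$
(\rho-\varrho(r))^2\le C\,(\rho-\varrho(r))\,\Theta(r,\rho).\tag{4.8}
$$

Consider probabilities $P_N=u\,m$ on $\Omega_{N,K_N}$ for which
$$
\mathcal D_N:=N^2\sum_i\mathrm{Av}_x\,m\big[(\nabla_{x,x+e_i}\sqrt u)^2\big]
$$
is bounded. For a continuous vector field $X$, put $\beta^X_{x,x+e_i}=N^{-1}\tau_x\,\omega^g(X(x/N))_i$.

**Proposition 4.5.** *Every subsequence has a further subsequence along which $\mathcal D_N$ has a limit $\Delta$ and the following holds. There are a probability $Q(dr,d\rho)$ on $\mathbb T^d\times[0,1]$ and a vector field $S(r,\rho)$, with $\int\chi(\rho)|S|^2\,dQ\le C\Delta$, such that:*

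*(i) For each continuous function $\varphi$ on $\mathbb T^d\times\Omega$,*
$$
\mathrm{Av}_xP_N[\varphi(x/N,\tau_x\eta)]\to\int\mu_\rho[\varphi(r,\cdot)]\,dQ .
$$

*(ii) For each continuous vector field $X$,*
$$
\Big|\lim_N\tfrac12N^{2-d}\sum_bm[c_b\,\beta^X_b\,\nabla_bu]-\int S\cdot\sigma(\rho)X\,dQ\Big|\le C\varepsilon\sqrt\Delta .
$$

*(iii) Let $\phi(r,\rho)$ and $\nabla_r\phi$ be continuous, and let $\partial_\rho\phi$ be bounded and continuous for $0<\rho<1$. Then*
$$
\int\big[\nabla_r\phi+\chi(\rho)\,\partial_\rho\phi\,(S+\nabla\lambda)\big]\,dQ=0 .
$$

Item (iii) is a weak chain rule. It says that $S+\nabla\lambda$ acts as the gradient of the chemical potential $f'(\rho)$.

*Proof.* The Schwarz inequality gives $N\,\mathrm{Av}_x\,m[|\nabla_{x,x+e_i}u|]\le C\sqrt{\mathcal D_N}$. Along a subsequence, the limits
$$
\bar P(\varphi)=\lim_N\mathrm{Av}_xP_N[\varphi(x/N,\tau_x\eta)],\qquad
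\mathcal L_i(\varphi)=\lim_NN\,\mathrm{Av}_x\,m[\varphi(x/N,\tau_x\eta)\nabla_{x,x+e_i}u]
$$
therefore exist for all continuous $\varphi$. The same bound and (4.7) show that, under $\bar P$, the conditional law of $\eta$ given $r$ satisfies the hypotheses of (G3). Thus $\bar P=\int\delta_r\otimes\mu_\rho\,dQ$, where $\rho$ is the density of $\eta$. This is (i).

By the Schwarz inequality again, $|\mathcal L_i(\varphi)|\le2\sqrt\Delta\,\|\varphi\|_{L^2(\bar P)}$. So $\mathcal L_i$ has a density $\xi_i$ with respect to $\bar P$, and $\int\|\xi\|_\rho^2\,dQ\le C\Delta$. Let $\varphi$ be local in $\eta$, and replace $\nabla_{x,x+e_i}u$ by the increment of $u$ along the successive exchanges $x+b_1,\dots,x+b_n$. Telescoping and changing variables, we find that the limit is the $\bar P$-integral of $\varphi$ times the sum (4.1). Here we use that, by (4.7), each change of variables has the same Jacobian for $m$ and for $\mu_\rho$, up to a factor $1+O(1/N)$. The increment of $u$ vanishes on closed paths. Hence $\xi$ is closed for $Q$-almost every $(r,\rho)$. Let $S(r,\rho)$ be its slope. The measurability of $S$, the bound on $S$ and (ii) now follow from (4.2) and Lemma 4.2.

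For (iii), consider first $\phi=\psi(r)\theta(\rho)^k$ with $\psi\in C^1$. The case $k=0$ holds because the first marginal of $Q$ is Lebesgue measure. For $k\ge1$ we use Lemma 4.4. Summation by parts and (i) give
$$
N\,\mathrm{Av}_x\,\psi\big(\tfrac xN\big)P_N\big[\tau_x(a-\tau_{Re}a)\big]\to R\int\partial_e\psi\;\theta^k\,dQ .\tag{4.9}
$$
Now expand $a-\tau_{Re}a$ as in Lemma 4.4(ii). The terms with $n>\sqrt N$ are negligible. For $n\le\sqrt N$ and $y=x+nRe$, the invariance of $w_ne^{-H}$ yields
$$
P_N[\tau_xw_n\,(\eta_x-\eta_y)]=-m\Big[\tau_xw_n\,\eta_x\big(\nabla_{x,y}u+(e^{\nabla_{x,y}\Gamma}-1)u^{x,y}\big)\Big].
$$
By Lemma 4.3 and (4.7), the $n$-th term of (4.9) is $O(n\|w_n\|_\infty)$, uniformly in $N$. It converges to $-\int\psi\,\mu_\rho(w_n\eta_0\,\xi'_{0,nRe})\,dQ$, where $\xi'=\xi+\omega(E)-\omega^g(Y)$ has slope $S+\nabla\lambda$. By dominated convergence and Lemma 4.4(iii),
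$$
\int\partial_e\psi\;\theta^k\,dQ=-\int\psi\,k\theta^k(1-\theta)\,(S+\nabla\lambda)\cdot e\,dQ .
$$
This is (iii), because $\chi\,\partial_\rho\theta^k=k\theta^k(1-\theta)$.

A general $\phi$ is approximated by its Bernstein polynomials in the variable $\theta$. Their $r$-derivatives converge uniformly. Their $\theta$-derivatives are uniformly bounded and converge pointwise on $(0,1)$. Since $\chi|S|$ is $Q$-integrable, we can pass to the limit. ∎

**Proposition 4.6.** *Along the subsequence of Proposition 4.5,*
$$
\int(\rho-\varrho(r))^2\,dQ\le C\Delta,\qquad\limsup_NN^{-d}P_N(\log u)\le C\Delta .\tag{4.10}
$$

*Proof. The first bound.* Let $A_x=\kappa_x\eta_xe^{-\lambda(x/N)}$ and $B_x=\kappa_x(1-\eta_x)$. Denote their averages over $\Lambda_{x,\ell}$ by $\bar A_x$ and $\bar B_x$, and put
$$
\Psi_x=\frac{\bar A_x-\bar B_x}{\bar A_x+\bar B_x},\qquad \Xi=\bar A_x\bar B_y-\bar A_y\bar B_x .
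$$
The denominator is bounded below, so $|\Psi_x-\Psi_y|\le C|\Xi|$. If $|x'-y'|\ge R$, then (4.3) and (4.6) give
$$
P_N\big[\Xi\,(A_{x'}B_{y'}-A_{y'}B_{x'})\big]=-m\big[A_{x'}B_{y'}\nabla_{x',y'}(u\,\Xi)\big]+O(1/N).
$$
Average this over $x'\in\Lambda_{x,\ell}$ and $y'\in\Lambda_{y,\ell}$. The excluded pairs form a fraction at most $C\ell^{-d}$, and $|\nabla_{x',y'}\Xi|\le C\ell^{-d}$. Using $|\nabla u|\le2\sqrt u\,|\nabla\sqrt u|+(\nabla\sqrt u)^2$ and the Schwarz inequality, we get
$$
P_N(\Xi^2)\le C\,\mathrm{Av}_{x',y'}\,m[(\nabla_{x',y'}\sqrt u)^2]+C\ell^{-d}+O(1/N).
$$
By Lemma 4.3, there is an integer $n_0$, independent of $N$ and $\ell$, such that for large $N$ and $|z|\le N/n_0$
$$
\mathrm{Av}_xP_N[(\Psi_x-\Psi_{x+z})^2]\le Cn_0^{-2}\,\mathcal D_N+C\ell^{-d}+O(1/N).
$$
Every element of $\mathbb T_N^d$ is a sum of $n_0$ such vectors $z$. The triangle inequality thus gives
$$
\limsup_{\ell\to\infty}\limsup_{N\to\infty}\mathrm{Av}_{x,y}P_N[(\Psi_x-\Psi_y)^2]\le C\Delta ,
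$$
with $C$ independent of $n_0$.

Let $\delta_x=\bar\eta_{x,\ell}-\varrho(x/N)$. Since $\varrho$ has mass $\bar\rho$, we have $\mathrm{Av}_x\delta_x\to0$ uniformly on $\Omega_{N,K_N}$. By Proposition 4.5(i) and the law of large numbers under $\mu_\rho$,
$$
\int(\rho-\varrho)\Theta\,dQ=\lim_{\ell}\lim_N\mathrm{Av}_{x,y}P_N[\delta_x(\Psi_x-\Psi_y)]\le C\sqrt\Delta\,\Big(\int(\rho-\varrho)^2dQ\Big)^{1/2}.
$$
Together with (4.8), this proves the first bound.

*The second bound.* Let $\Lambda=\Lambda_{x,\ell}$, and condition on the configuration outside $\Lambda$, which also fixes the number of particles inside. Exchanges across the bonds of $\Lambda$ connect all configurations compatible with the conditioning. They therefore satisfy a Poincaré inequality with a constant depending only on $\ell$. As $\mathcal D_N$ is bounded, the total variation distance between the conditional law under $P_N$ and the canonical Gibbs measure tends to zero, on average over $x$ and over the conditioning.

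Let $\mathcal H_x$ be the corresponding conditional Shannon entropy. By (G2),
$$
\mathrm{Av}_x\mathcal H_x=\mathrm{Av}_xP_N\big[H_{\Lambda_{x,\ell}}-|\Lambda|f(\bar\eta_{x,\ell})\big]+o(|\Lambda|)
$$
as $N\to\infty$ and then $\ell\to\infty$. By the chain rule for entropy, $-P_N(\log P_N)$ is at least the sum of the $\mathcal H_x$ over any family of disjoint cubes. Take a family that covers all but $o(N^d)$ sites, and average over its translates. This gives
$$
\limsup_NN^{-d}P_N(\log P_N+H_N)\le\int f(\rho)\,dQ .
$$
Since $\log u=\log P_N+H_N-\Gamma$, we obtain
$$
\limsup_NN^{-d}P_N(\log u)\le\int[f(\rho)-\lambda\rho+p(\lambda)]\,dQ\le C\int(\rho-\varrho)^2\,dQ\le C\Delta .\qquad∎
$$

## 5. Stationary large deviation principle

We now apply Section 4 to the powers of the density of $\nu_N$.

### 5.1. The invariance equation

Let $m$ be the reference weight (4.6). For $q>0$, $q\ne1$, put
$$
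h=\nu_N/m,\qquad Z=m(h^q),\qquad u=h^q/Z,\qquad P_N=u\,m .\tag{5.1}
$$

**Lemma 5.1.** *The sequence $\mathcal D_N$ is bounded. Every limit given by Proposition 4.5 satisfies $\Delta\le Cq^2$ and*
$$
\Delta\le Cq\,\Big|\int S\cdot\sigma(\rho)Y\,dQ\Big|+Cq\,\varepsilon\sqrt\Delta .\tag{5.2}
$$
*Moreover, for each continuous vector field $X$,*
$$
\frac1q\int S\cdot\sigma(\rho)X\,dQ\ge-\frac14\int(X-Y)\cdot\sigma(\rho)(X-Y)\,dQ-C\varepsilon .\tag{5.3}
$$

*Proof.* For a bond $b=\{x,y\}$, let
$$
s_b=\nabla_b\log h,\qquad\alpha_b=E_N(x,y)(\eta_x-\eta_y)-\nabla_b\Gamma .
$$
By (4.7), $\alpha=\beta^Y+o(1/N)$. For functions of $(\eta,b)$, define
$$
\mathbf E[F]=\tfrac12N^{2-d}\sum_bm\big[c_b\,e^{\nabla_b\Gamma/2}\sqrt{u\,u^b}\;F_b\big],
$$
and note that $\mathbf E[1]\le CN^2$. Set
$$
\mathrm{sh}_a(s)=\int_{-s/2}^{s/2}e^{at}\,dt=\frac2a\sinh\frac{as}2,\qquad G(s)=\mathrm{sh}_{q-1}(s)\,\mathrm{sh}_1(s).
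$$
The Schwarz inequality, and a comparison at $0$ and at infinity, show that
$$
s^2\le\mathrm{sh}_{q/2}(s)^2\le G(s),\qquad
|\mathrm{sh}_{q-1}(s)\cosh(s/2)-s|+|\mathrm{sh}_q(s)-s|\le C_q\,G(s).\tag{5.4}
$$

The weight $m\,c_be^{\nabla_b\Gamma/2}$ is invariant under $\eta\mapsto\eta^b$, while $s_b$ and $\alpha_b$ change sign. After symmetrization, the equation $\nu_N(Lh^{q-1})=0$ becomes
$$
\mathbf E\big[\mathrm{sh}_{q-1}(s)\,\mathrm{sh}_1(s-\alpha)\big]=0 .
$$
By the addition formula for $\sinh$, this reads
$$
\mathbf E[G(s)\cosh(\alpha/2)]=\mathbf E[\mathrm{sh}_1(\alpha)\,\mathrm{sh}_{q-1}(s)\cosh(s/2)] .
$$
By (5.4), the right side is $\mathbf E[\beta^Ys]+o(1)\,\mathbf E[G(s)]^{1/2}+O(1/N)\,\mathbf E[G(s)]$. As $\mathbf E[(\beta^Y)^2]$ is bounded, so is $\mathbf E[G(s)]$, and
$$
\mathbf E[s^2]\le\mathbf E[G(s)]=\mathbf E[\beta^Ys]+o(1).\tag{5.5}
$$

Next observe that
$$
(\nabla_b\sqrt u)^2=\tfrac14q^2\sqrt{u\,u^b}\;\mathrm{sh}_{q/2}(s_b)^2,\qquad\nabla_bu=q\sqrt{u\,u^b}\;\mathrm{sh}_q(s_b).
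$$
The first identity gives $\mathcal D_N\le Cq^2\,\mathbf E[G(s)]$, so $\mathcal D_N$ is bounded. The second, with (5.4) and Proposition 4.5(ii), gives
$$
\Big|q\lim_N\mathbf E[\beta^Xs]-\int S\cdot\sigma(\rho)X\,dQ\Big|\le C\varepsilon\sqrt\Delta .\tag{5.6}
$$
Taking $X=Y$ and using (5.5), we get (5.2). The right side of (5.2) is at most $Cq\sqrt\Delta$, so $\Delta\le Cq^2$.

Finally, by (5.5),
$$
\mathbf E[\beta^Xs]\ge\mathbf E[s^2+\beta^{X-Y}s]+o(1)\ge-\tfrac14\mathbf E[(\beta^{X-Y})^2]+o(1).
$$
By Proposition 4.5(i), $\mathbf E[(\beta^{X-Y})^2]\to\int\|\omega^g(X-Y)\|_\rho^2\,dQ$. Now (5.3) follows from Lemma 4.2, (5.6) and $\sqrt\Delta\le Cq$. ∎

### 5.2. Upper bound

**Proposition 5.2.** *Let $\lambda=f'(\gamma)$. Uniformly in $\eta\in\Omega_{N,K_N}$,*
$$
\nu_N(\eta)\le\exp\Big\{-H_N(\eta)+\sum_x\lambda\big(\tfrac xN\big)\eta_x-N^d\int p(\lambda)\,dr+o(N^d)\Big\}.
$$

*Proof.* Take $\varrho=\gamma$, so that $\nabla\lambda=-\nabla U$ and $Y=\tilde E$. Take also $q\ge2$ and $\varepsilon=q^{-2}$. Let $\Sigma(\rho)=\int_0^\rho D$. Apply the $i$-th component of Proposition 4.5(iii) to the $i$-th component of $\Sigma(\rho)\tilde E(r)$, and sum over $i$:
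$$
\int\Big[\nabla_r\cdot\big(\Sigma(\rho)\tilde E\big)+(S-\nabla U)\cdot\sigma(\rho)\tilde E\Big]\,dQ=0 .
$$
By (3.2), this says that $\int S\cdot\sigma(\rho)\tilde E\,dQ=0$. Then (5.2) gives $\Delta\le Cq^{-2}$ for every limit. By (4.10),
$$
\limsup_NN^{-d}P_N(\log u)\le Cq^{-2}.
$$

Since $m(h)=1$, we have $P_N(u^{1/q-1})=Z^{-1/q}$. Jensen's inequality gives $\log Z\le(q-1)P_N(\log u)$. For large $N$, every configuration has weight $m(\eta)\ge e^{-CN^d}$, so $\max h^q\le Ze^{CN^d}$. Therefore
$$
\limsup_NN^{-d}\log\max h\le C/q .
$$
The left side does not depend on $q$, because $g$ changes $\log m$ only by $O(N^{d-1})$. Let $q\to\infty$. ∎

*Proof of Theorem 3.2(a), the upper bound.* By Proposition 5.2 and (2.1), for every continuous $\psi$,
$$
\limsup_NN^{-d}\log\nu_N\big(e^{N^d\langle\pi^N,\psi\rangle}\big)\le\int[p(\lambda+\psi)-p(\lambda)]\,dr .
$$
The Legendre transform of the right side is the integral in (3.3). Since $M$ is compact, the exponential Chebyshev inequality and a finite covering give the upper bound with this integral as rate. A profile outside $M(\bar\rho)$ has a neighborhood that eventually has probability zero, so the rate can be raised to $+\infty$ there. ∎

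### 5.3. Lower bound for smooth paths

A *smooth path* is a pair $(\pi,J)$ on $[0,T]\times\mathbb T^d$ such that $\pi-\gamma$ and $J$ are smooth, $0<\pi<1$, $\pi_0=\gamma$, and $\partial_t\pi+\nabla\cdot J=0$. Its *cost* is
$$
\mathcal A(\pi,J)=\frac14\int_0^Tdt\,\langle X_t-Y_t,\sigma(\pi_t)(X_t-Y_t)\rangle,\qquad X=\sigma(\pi)^{-1}J,\quad Y=E-\nabla f'(\pi).
$$
This is $\|F\|_\pi^2$ for the control $F=(X-Y)/2$.

**Proposition 5.3.** *Let $(\pi,J)$ be a smooth path and let $\mathcal O\subset M$ be an open set containing $\pi_T$. Then*
$$
\liminf_NN^{-d}\log\nu_N(\pi^N\in\mathcal O)\ge-\mathcal A(\pi,J).
$$

*Proof.* Take $q\in(0,1/2)$ and $\varepsilon=q$. For each $t$, use (4.6) and (5.1) with $\varrho=\pi_t$ and the same $g$. Write $Z_t$ and $P_N^t$ for the resulting objects. As $Z_t=\sum_\eta\nu_N^q\,m^{1-q}$ and $p'(\lambda_t)=\pi_t$,
$$
\frac{N^{-d}}{1-q}\,\frac d{dt}\log Z_t=P_N^t\big[\langle\partial_t\lambda_t,\pi^N-\pi_t\rangle\big]+o(1).\tag{5.7}
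$$
This is bounded uniformly in $N$ and $t$.

Fix $t$ and pass to a subsequence as in Proposition 4.5. The right side of (5.7) tends to $\int\partial_t\lambda_t\,(\rho-\pi_t)\,dQ$. By Lemma 5.1 and (4.10),
$$
\int\chi(\rho)|S|^2\,dQ+\int(\rho-\pi_t)^2\,dQ\le Cq^2 .\tag{5.8}
$$
Since $\partial_t\lambda=-f''(\pi)\nabla\cdot J$, Taylor's formula gives $\partial_t\lambda_t\,(\rho-\pi_t)=-2\Theta\,\nabla\cdot J_t+O((\rho-\pi_t)^2)$. Apply Proposition 4.5(iii) to the components of $2\Theta J_t$. The terms with $\nabla\lambda$ cancel, because $2\nabla_r\Theta=-(1-\Theta^2)\nabla\lambda$. We find
$$
\int\partial_t\lambda_t\,(\rho-\pi_t)\,dQ=\int(1-\Theta^2)\,S\cdot\sigma(\pi_t)X_t\,dQ+O(q^2)=\int S\cdot\sigma(\rho)X_t\,dQ+o(q)
$$
as $q\to0$. The last step uses the Schwarz inequality and (5.8). Indeed, the function $|(1-\Theta^2)\sigma(\pi_t)-\sigma(\rho)|^2/\chi(\rho)$ extends continuously to $[0,T]\times\mathbb T^d\times[0,1]$ and vanishes at $\rho=\pi_t(r)$.

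By (5.3) and (5.8), the limit of (5.7) is therefore at least
$$
-\frac q4\,\langle X_t-Y_t,\sigma(\pi_t)(X_t-Y_t)\rangle-o(q).
$$
The error is uniform in $t$ and in the subsequence. Proposition 5.2 gives $Z_0=\nu_N(h^{q-1})\ge e^{-o(N^d)}$. By Fatou's lemma,
$$
\liminf_NN^{-d}\log Z_T\ge-q\,\mathcal A(\pi,J)-o(q).\tag{5.9}
$$

For continuous $\psi$, local averaging, Proposition 4.5(i) and (5.8) show that
$$
\limsup_NP_N^T\big[|\langle\pi^N-\pi_T,\psi\rangle|\big]\le Cq\|\psi\|_\infty .
$$
The set $\mathcal O$ contains a neighborhood of $\pi_T$ defined by finitely many such $\psi$. Hence $P_N^T(\pi^N\in\mathcal O)\ge1/2$ for small $q$ and large $N$. By Hölder's inequality and the bound on the total mass of $m$,
$$
\tfrac12Z_T\le\sum_{\eta:\,\pi^N(\eta)\in\mathcal O}\nu_N(\eta)^q\,m(\eta)^{1-q}\le\nu_N(\pi^N\in\mathcal O)^q\,e^{o(N^d)} .
$$
Combine this with (5.9), divide by $q$, and let $q\to0$. ∎

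## 6. The quasi-potential

What remains is deterministic. We identify the quasi-potential, and in doing so we find the paths needed in Proposition 5.3.

### Time reversal

For $\varrho\in M\cap H^1(\mathbb T^d)$, put
$$
W=W(\varrho)=f''(\varrho)\nabla\varrho+\nabla U,\qquad\mathcal R(\varrho)=\langle W,\sigma(\varrho)W\rangle\in[0,\infty].
$$
The first term of $W$ is read as zero on the set $\{\varrho\in\{0,1\}\}$, where $\nabla\varrho=0$ almost everywhere. The current in (3.4) is then $\sigma(\pi)(\tilde E+2F-W)$.

**Lemma 6.1.** *If $F$ is a control for a path $\pi:[T_1,T_2]\to M(\bar\rho)$, then $\|W\|_\pi<\infty$ and*
$$
\|F\|_\pi^2=\mathcal F(\pi_{T_2})-\mathcal F(\pi_{T_1})+\|F-W\|_\pi^2 .\tag{6.1}
$$

*Proof.* Let $f_n''=f''\wedge n$, with $f_n$ tangent to $f$ at $1/2$, so that $f_n\to f$ uniformly. Put $W_n=f_n''(\pi)\nabla\pi+\nabla U$. Then $\langle W_n,\sigma(\pi)\tilde E\rangle=0$. This follows from (3.2), after an integration by parts with a primitive of $f_n''\sigma$. Since $\pi\in L^2(H^1)$ and $\partial_t\pi\in L^2(H^{-1})$, the chain rule gives
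$$
\Big[\int\big(f_n(\pi_t)+U\pi_t\big)\,dr\Big]_{T_1}^{T_2}=\int_{T_1}^{T_2}dt\,\langle W_n,\sigma(\pi)(2F-W)\rangle .
$$
The left side is bounded in $n$. Because $f_n''\le f''$, Young's inequality then bounds $\int dt\,\langle f_n''(\pi)\nabla\pi,D(\pi)\nabla\pi\rangle$ uniformly in $n$. By monotone convergence, $\|W\|_\pi<\infty$. Letting $n\to\infty$, we get
$$
\mathcal F(\pi_{T_2})-\mathcal F(\pi_{T_1})=\int_{T_1}^{T_2} dt\,\langle W,\sigma(\pi)(2F-W)\rangle,
$$
which is (6.1). ∎

### Relaxation to the stationary profile

On $M(\bar\rho)$ we have $\mathcal F(\varrho)\asymp\|\varrho-\gamma\|_2^2$. If also $\varrho\in H^1$, then
$$
\mathcal F(\varrho)\le C\,\mathcal R(\varrho).\tag{6.2}
$$
To see this, define $\Theta$ with $\lambda=f'(\gamma)$ and put $\psi(r)=\Theta(r,\varrho(r))$. Its gradient is $\frac12(1-\Theta^2)W$, so $\|\nabla\psi\|_2^2\le C\mathcal R(\varrho)$. Since $\varrho-\gamma$ has mean zero, (4.8) and Poincaré's inequality give $\|\varrho-\gamma\|_2^2\le C\langle\varrho-\gamma,\psi\rangle\le C\|\varrho-\gamma\|_2\|\nabla\psi\|_2$.

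**Lemma 6.2.** *For each $\varrho\in M(\bar\rho)$, equation (3.5) has a weak solution. Every weak solution $v$ satisfies $\int_0^\infty\mathcal R(v_t)\,dt\le\mathcal F(\varrho)$ and converges to $\gamma$ in $L^2$. For each $t_0>0$, it is bounded away from $0$ and $1$ on $[t_0,\infty)\times\mathbb T^d$.*

*Proof.* Solve the equation with smoothed coefficients and datum [16], keeping $\sigma(0)=\sigma(1)=0$. The maximum principle confines the solutions to $[0,1]$. The energy estimate and the Aubin–Lions lemma give a limit that solves (3.5).

The field $-\nabla U-\tilde E$ is admissible. Lemma 6.1 for this field, with $F=0$, gives $\mathcal F(v_t)+\int_0^t\mathcal R(v_s)\,ds=\mathcal F(\varrho)$. By (6.2), $\mathcal F(v_t)\to0$.

Since $\sigma(\rho)\le C\rho(1-\rho)$, both $v$ and $1-v$ are nonnegative solutions of linear equations $\partial_tw=\nabla\cdot(D(v)\nabla w+bw)$ with $b$ bounded. The parabolic Harnack inequality [2] gives $\inf w_t\ge c(t_0)\sup w_{t-t_0/2}$ for $t\ge t_0$. The last supremum is at least $\min(\bar\rho,1-\bar\rho)$. ∎

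### Conclusion

*Proof of Theorem 3.2(b).* By conservation of mass, all three functionals are infinite outside $M(\bar\rho)$. Fix $\varrho\in M(\bar\rho)$. Identity (6.1) gives $V(\varrho)\ge\mathcal F(\varrho)$.

Let $\pi$ be a competitor for $\hat V(\varrho)$, with control $F$. As $\mathcal F$ is bounded on $M(\bar\rho)$, (6.1) shows that $\int_{-\infty}^0\mathcal R(\pi_t)\,dt<\infty$. By (6.2), $\mathcal F(\pi_t)\to0$ along a sequence $t\to-\infty$. Hence
$$
\|F\|_\pi^2=\mathcal F(\varrho)+\|F-W\|_\pi^2 .
$$
Equation (3.4) with $F=W$ says exactly that $v_t=\pi_{-t}$ solves (3.5). By Lemma 6.2, such solutions exist and their time reversals are competitors. So $\hat V(\varrho)=\mathcal F(\varrho)$, and the minimizers are as stated. If $\sigma$ and $D$ are Lipschitz, the usual $L^1$ contraction gives uniqueness: test the equation for the difference $w$ of two solutions with $(-1)\vee(w/\delta)\wedge1$, and let $\delta\to0$.

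It remains to prove $V(\varrho)\le\mathcal F(\varrho)$. Let $v$ solve (3.5), and choose $T_n\to\infty$ with $\mathcal R(v_{T_n})\to0$. We have $\nabla v=\chi(v)(W-\nabla U)$ and $\nabla\gamma=-\chi(\gamma)\nabla U$. By Lemma 6.2, the differences $\zeta_n=v_{T_n}-\gamma$ therefore tend to $0$ in $H^1$.

The stationary current $\sigma(\gamma)\tilde E$ is divergence free. For smooth $\sigma$ this follows from (3.2) and its derivative in $\rho$, because $\nabla\gamma$ is parallel to $\nabla U$. The general case follows by mollifying $\sigma$ in $\rho$. We can thus join $\gamma$ to $v_{T_n}$ in unit time by
$$
\pi_t=\gamma+t\zeta_n,\qquad J=\sigma(\gamma)\tilde E+\nabla\psi_n,\qquad\text{where }-\nabla\cdot\nabla\psi_n=\zeta_n .
$$
These segments stay uniformly away from $0$ and $1$. On them, $J-\sigma(\pi)E+D(\pi)\nabla\pi\to0$ in $L^2$, so their cost tends to zero. Follow the segment by $v$ run backward from time $T_n$ to time $0$, with control $W$. The resulting path joins $\gamma$ to $\varrho$ at cost at most $\mathcal F(\varrho)+o(1)$. ∎

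*Proof of Theorem 3.2(a), the lower bound.* Let $\varrho\in\mathcal O\cap M(\bar\rho)$, and choose $t_0>0$ such that $v_{t_0}\in\mathcal O$. Stop the path just constructed when it reaches $v_{t_0}$. It then stays away from $0$ and $1$, its gradient and its current are square integrable, and its cost is at most $\mathcal F(\varrho)+o(1)$ as $n\to\infty$.

Extend it to earlier times by $(\gamma,\sigma(\gamma)\tilde E)$, which costs nothing, and slightly beyond its endpoint by following $v$. Mollify $\pi-\gamma$ and $J$ in space and time. This preserves the continuity equation. We obtain smooth paths whose endpoints eventually lie in $\mathcal O$. Their costs converge to that of the stopped path, since $\pi$, $\nabla\pi$ and $J$ converge in $L^2$ and the densities stay away from $0$ and $1$. Proposition 5.3 gives
$$
\liminf_NN^{-d}\log\nu_N(\pi^N\in\mathcal O)\ge-\mathcal F(\varrho).
$$
Optimizing over $\varrho$ completes the proof. ∎
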